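\documentclass[12pt]{article}
\usepackage{fullpage,amssymb,amsmath,amsthm,enumerate}
\allowdisplaybreaks[3]

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ex}{\mathrm{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Aut}{\textup{Aut}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title{Partial orders of fixed width:\\ asymptotic enumeration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Brightwell and Goodall showed in 1996 that the number of partial orders of width $k$ on $n$ labelled points is within a polynomial factor of $n!\,4^{(k-1)n}$. We determine this factor. For every $k\ge2$ the number is asymptotic to a positive constant times $n!\,4^{(k-1)n}n^{-\alpha_k}$, where $\alpha_k$ is given by the principal Dirichlet eigenvalue of the cone of triangle inequalities on $k$ points. The same formula, without $n!$ and with another constant, counts unlabelled orders. We also find the limit law of the number of elements incomparable with a random element, previously known for $k=2$. Finally, we prove that $\alpha_k/k^2$ converges, and we identify the limit through a one-dimensional eigenvalue problem. \vspace{.3pc}

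\noindent\textbf{MSC classes:} 06A07 (primary), 05A16, 60C05, 60G50
\end{abstract}

\section{Introduction}

This paper takes a counting method that Madras and Troyka \cite{MT} developed for bounded affine permutations and applies it to a problem about partial orders. Terminology is collected in Section \ref{sec.defs}.

The asymptotic number of all partial orders on $n$ points was found by Kleitman and Rothschild \cite{KR}. Almost all of these orders have three layers and very large width. Orders of bounded width lie at the opposite extreme. They arise, for example, in sorting, where their number gives the information-theoretic lower bound \cite{DKMRV}.

\begin{defi}
Let $W_k(n)$ be the number of partial orders on $[n]$ of width at most $k$, and let $U_k(n)$ be the number of their isomorphism classes.
\end{defi}

By theorems of Birkhoff and Dilworth \cite{Dil}, $U_k(n)$ is also the number of distributive lattices of rank $n$ and order dimension at most $k$.

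Brightwell and Goodall \cite{BG} found asymptotic formulas for $W_2(n)$ and $U_2(n)$. For general $k$ they proved (see also \cite[Sec.\ 3]{DKMRV}) that
\begin{equation}\label{eq.BG}
 \frac{1}{k!}\,n^{-24k(k-1)}\;\le\;\frac{W_k(n)}{n!\,4^{(k-1)n}}\;\le\;k^{k(k-1)/2}\,n^{-(k-1)(k-2)/2}.
\end{equation}
To our knowledge, the correct order of the middle term has remained open for every $k\ge3$, and it was not known to be a power of $n$. The answer involves the following cone.

\begin{defi}\label{def.cone}
Let $I=\{(i,j)\in[k]^2:i\ne j\}$ and $D=|I|=k(k-1)$. For $x\in\R^I$, put $x_{ii}=0$ and define the \emph{margin}
\[
 m(x)\;=\;\min\{x_{ij}+x_{jl}-x_{il}\,:\,i,j,l\in[k],\ i\ne j,\ j\ne l\}.
\]
Let $K=\{x:m(x)>0\}$, an open convex cone. Let $\lambda_1$ be the least Dirichlet eigenvalue of the spherical Laplacian on the intersection of $K$ with the unit sphere. Define $p>0$ and $\alpha_k$ by
\[
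 p\,(p+D-2)\;=\;\lambda_1,\qquad \alpha_k\;=\;p+\frac{(k-1)^2}{2}.
\]
\end{defi}

Our first main result (Theorem \ref{thm.count}) is that for every $k\ge2$,
\[
 W_k(n)\;\sim\;A_k\,n!\,4^{(k-1)n}\,n^{-\alpha_k}
 \qquad\hbox{and}\qquad
 U_k(n)\;\sim\;B_k\,4^{(k-1)n}\,n^{-\alpha_k}
\]
with positive constants $A_k$ and $B_k$. The second (Theorem \ref{thm.window}) gives the limit law, on the scale $\sqrt n$, of the number of elements incomparable with a random element of a random order of width $k$. Bhatnagar, Crawford, Mossel and Sen \cite{BCMS} obtained this law for $k=2$. The third (Theorem \ref{thm.exponent}) says that $\alpha_k\sim e_*k^2$ as $k\to\infty$, where $e_*<4.75$ comes from a harmonic oscillator on an interval. By comparison, \eqref{eq.BG} confines the coefficient of $k^2$ only to the range from $1/2$ to $24$.

The plan of the count comes from \cite{MT}. There, an affine permutation avoiding $(k{+}1)\cdots1$ is split into $k$ increasing subsequences and encoded by the way they interleave. The subsequences are typically far apart, and on that part of its domain the encoding is exactly $k!$-to-one. We split a poset into $k$ chains and record their interleavings in $k(k-1)$ words. Again the chains are typically far apart, and this forces the decomposition, up to the $k!$ relabellings, at all but a bounded number of elements.

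Two new difficulties appear. First, most families of words do not define a transitive relation. Transitivity turns out to mean, approximately, that a random walk stays in $K$. Second, there are no periodic boundary conditions, and so the walk must start and finish at the tip of the cone. The two ends cost a factor $n^{-p}$, and the ambiguity of the decomposition near them affects the constants.

Several other ingredients have earlier sources. Describing the order between two chains by lattice paths is standard, and underlies the case $k=2$ in \cite{BCMS}. Hoffman, Rizzolo and Slivken \cite{HRS} related permutations avoiding a monotone pattern to walks that stay approximately in a Weyl chamber. We rely on the limit theorem of Denisov and Wachtel \cite{DW15,DW19} for walks in cones, and we borrow their device of a slowly moving boundary. The reduction to a cube in Section \ref{sec.exponent} was suggested by the theorem of Kozma, Meyerovitch, Peled and Samotij \cite{KMPS} that a typical metric space of diameter at most $2$ has its distances nearly in $[1,2]$.

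\subsection{Definitions and notation}\label{sec.defs}

We write $[n]=\{1,\ldots,n\}$. Partial orders are strict. A \emph{chain} is a set of pairwise comparable elements, an \emph{antichain} is a set of pairwise incomparable elements, and the \emph{width} is the largest size of an antichain. A \emph{colouring} of a poset $P$ is a map $P\to[k]$ whose fibres are chains, possibly empty. The number of colourings is $\chi(P)$, and the automorphism group is $\Aut(P)$.

On $\R^I$ we write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the maximum norm, and $\one$ for the all-ones vector, which lies in $K$. Put $(x^\top)_{ij}=x_{ji}$. Let $\Lambda$ be the $(k-1)$-dimensional space of vectors of the form $(\phi_j-\phi_i)_{(i,j)\in I}$ with $\phi\in\R^k$. For $x,y\in\R^I$ and $\lambda\in\Lambda$ we have
\begin{equation}\label{eq.margin}
 m(x+y)\ge m(x)+m(y),\quad |m(x)-m(y)|\le3\|x-y\|,\quad m(x^\top+\lambda)=m(x).
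\end{equation}

Let $h(x)$ be $|x|^p$ times the positive eigenfunction for $\lambda_1$ evaluated at $x/|x|$, and put $h=0$ outside $K$. Then $h$ is harmonic in $K$ and homogeneous of degree $p$. The probability that Brownian motion started at $x\in K$ stays in $K$ up to time $t$ is asymptotic to a constant times $h(x)t^{-p/2}$ \cite{DeB,BS}. Hence $h$ is invariant under every isometry of $K$. These include transposition, relabelling of $[k]$, and translation by $\Lambda$. Since $K$ is convex, the same probability is log-concave in $x$ by Pr\'ekopa's theorem (see \cite{BL}), so $h$ is log-concave.

Except in Section \ref{sec.exponent}, $k\ge2$ is fixed and $\alpha=\alpha_k$. The letters $C$ and $\kappa$ denote positive constants that may change from line to line. They may depend on $k$ and on the parameter $\theta$ of Section \ref{sec.upper}, but not on $n$ or on the parameter $r$. Times of a walk are integers.

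\section{Orders of fixed width: Enumeration}

A \emph{chain structure} of size $n$ consists of nonnegative integers $n_1,\ldots,n_k$ with sum $n$, together with a partial order $\prec$ on
\[
 V\;=\;\{(i,a):i\in[k],\ a\in[n_i]\}
\]
in which $(i,a)\prec(i,b)$ if and only if $a<b$. We call $a$ the \emph{index} of $(i,a)$, and we call $(i,a)\mapsto i$ the \emph{standard colouring}. Let $\cC_n$ be the set of chain structures of size $n$.

\begin{prop}\label{prop.dilworth}
We have
\[
 \frac{W_k(n)}{n!}\;=\;\sum_{P\in\cC_n}\frac1{\chi(P)}
 \qquad\hbox{and}\qquad
 U_k(n)\;=\;\sum_{P\in\cC_n}\frac{|\Aut(P)|}{\chi(P)},
\]
and every summand lies in $(0,1]$.
\end{prop}

\begin{proof}
By Dilworth's theorem \cite{Dil}, a poset has width at most $k$ exactly when it has a colouring. A coloured poset on $[n]$ is the same as a chain structure with a bijection $V\to[n]$, where $(i,a)$ names the $a$th lowest element of colour $i$. This gives the first formula. The second follows because the isomorphism class of $P$ contains $n!/|\Aut(P)|$ posets on $[n]$. An automorphism that preserves each colour class is the identity, so $\Aut(P)$ acts freely on colourings and $|\Aut(P)|\le\chi(P)$.
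\end{proof}

The goal of this section is the following theorem.

\begin{thm}\label{thm.count}
Fix $k\ge2$. There are constants $A_k,B_k\in(0,\infty)$ such that, as $n\to\infty$,
\[
 W_k(n)\;\sim\;A_k\,n!\,4^{(k-1)n}\,n^{-\alpha_k}
 \qquad\hbox{and}\qquad
 U_k(n)\;\sim\;B_k\,4^{(k-1)n}\,n^{-\alpha_k}.
\]
\end{thm}

\begin{rem}
For $k=2$ the cone is a half-plane, so $p=1$ and $\alpha_2=3/2$. For $k\ge3$ we do not have a closed form for $\lambda_1$. The constants $A_k$ and $B_k$ are obtained as limits in Proposition \ref{prop.limit}. By \eqref{eq.BG}, orders of width less than $k$ are exponentially rare, so the theorem also holds for width exactly $k$.
\end{rem}

\subsection{The setup}

\begin{defi}
A \emph{configuration} of size $n$ consists of nonnegative integers $\vec n=(n_1,\ldots,n_k)$ with sum $n$ and, for each $(i,j)\in I$, a word $w_{ij}$ with $n_i$ letters $i$ and $n_j$ letters $j$. It defines a relation $\prec$ on $V$. Within a chain, $(i,a)\prec(i,b)$ means $a<b$. For $i\ne j$, $(i,a)\prec(j,b)$ means that the $a$th letter $i$ precedes the $b$th letter $j$ in $w_{ij}$.
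\end{defi}

For example, if $k=2$, $w_{12}=2121$ and $w_{21}=1122$, then the only relation between the two chains is $(1,1)\prec(2,2)$.

The relation $\prec$ is irreflexive and \emph{monotone}: if $(i,a)\prec(j,b)$, $a'\le a$ and $b'\ge b$, then $(i,a')\prec(j,b')$. Conversely, each monotone relation from chain $i$ to chain $j$ comes from exactly one word. Thus $\cC_n$ is the set of configurations whose relation is transitive. A \emph{violation} is a triple with $v_1\prec v_2\prec v_3$ and $v_1\not\prec v_3$. By monotonicity, $v_2$ is then in a different chain from both $v_1$ and $v_3$.

Let $S_{ij}(t)$ be the number of letters $j$ minus the number of letters $i$ among the first $t$ letters of $w_{ij}$, and regard $S(t)$ as a point of $\Z^I$. The $a$th letter $i$ precedes the $b$th letter $j$ exactly when at least $a$ of the first $a+b-1$ letters equal $i$. Therefore
\begin{equation}\label{eq.rel}
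 (i,a)\prec(j,b)\quad\Longleftrightarrow\quad b-a\;>\;S_{ij}(a+b-1).
\end{equation}
This also holds for $i=j$, with $S_{ii}=0$.

The \emph{dual} configuration has the same $\vec n$, and its word $w^*_{ij}$ is the reversal of $w_{ji}$. Its relation is the reverse of $\prec$, with each index $a$ in chain $i$ replaced by the \emph{dual index} $n_i+1-a$. Its walk $S^*$ satisfies
\begin{equation}\label{eq.dual}
 S_{ij}(n_i+n_j-t)\;=\;S^*_{ji}(t)+n_j-n_i.
\end{equation}

\begin{defi}
A time $t$ is \emph{smooth} for $S$ if $\|S(t)\|\le t^{0.55}$ and
\[
 \|S(t')-S(t)\|\le t^{1/3}\qquad\hbox{whenever }|t'-t|\le t^{0.6}.
\]
A smooth time is \emph{good} if $m(S(t))\ge t^{0.4}$, and \emph{fatal} if $m(S(t))\le-t^{0.4}$.
\end{defi}

We fix a power of two $t_0$ that is large in terms of $k$. The next lemma connects transitivity with the cone. Its last part is the form that separation of the chains takes here.

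\begin{lemma}\label{lem.local}
Let $t\ge t_0$ be smooth for a configuration. Put $a=\lfloor t/2\rfloor$, $x=S(t)$ and $\delta=t^{1/3}$, and assume that each $n_i\ge a+t^{0.6}$. Call an index \emph{near} if it is within $t^{0.58}$ of $a$.
\begin{enumerate}[(a)]
\item Let $b$ and $c$ be near. If $c-b>x_{jl}+\delta$, then $(j,b)\prec(l,c)$. If $c-b\le x_{jl}-\delta$, then $(j,b)\not\prec(l,c)$.
\item If $t$ is fatal, then there is a violation whose three indices are near.
\item If $t$ is good, then no violation has a first element of index $a$.
\item If $t$ is good, put $y_j=a+\lfloor k^{-1}\sum_ix_{ij}\rfloor$. Whenever $|b_j-y_j|\le4$ for all $j$, no two of the elements $(j,b_j)$, $j\in[k]$, are related.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{eq.rel}, since $|b+c-1-t|\le t^{0.6}$. Let $d=\lfloor\delta\rfloor+1$. Because $\|x\|\le t^{0.55}$, all the indices constructed below are near.

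For (b), choose $i,j,l$ with $x_{ij}+x_{jl}-x_{il}\le-t^{0.4}$, and put $b=a+x_{ij}+d$ and $c=b+x_{jl}+d$. Then $c-a\le x_{il}-\delta$. By (a), the elements $(i,a)$, $(j,b)$, $(l,c)$ form a violation.

For (c), suppose that $(i,a)\prec(j,b)\prec(l,c)$ with $i\ne j$ and $j\ne l$. Put $b'=a+x_{ij}-d$ and $c'=b'+x_{jl}-d$. By (a) we have $(i,a)\not\prec(j,b')$, so $b>b'$ and hence $(j,b')\prec(l,c)$. Also $(j,b')\not\prec(l,c')$, so $c>c'$. Finally $c'-a\ge x_{il}+t^{0.4}-2d>x_{il}+\delta$. Thus $(i,a)\prec(l,c')$, and so $(i,a)\prec(l,c)$.

For (d), let $j\ne l$. The difference $x_{il}-x_{ij}$ equals $x_{jl}$ when $i=j$, and it is at most $x_{jl}-m(x)$ otherwise. Averaging over $i$ gives $y_l-y_j\le x_{jl}-t^{0.4}/2+1$. Hence $b_l-b_j\le x_{jl}-\delta$, and (a) applies.
\end{proof}

\subsection{Random walks near the tip of the cone}

In this subsection, and inside $\Pr$ and $\Ex$ throughout, $S$ is a \emph{free walk}: its $D$ coordinates are independent simple random walks started at $0$. Hoeffding's inequality gives
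\begin{equation}\label{eq.smooth}
 \Pr(t\hbox{ is not smooth})\;\le\;C\exp(-t^{1/20}).
\end{equation}
We use the following special case of a theorem of Denisov and Wachtel \cite{DW15}. The version for arbitrary convex cones is Theorem 1 and Corollary 2 of \cite{DW19}.

\begin{thm}[\cite{DW15,DW19}]\label{thm.DW}
Let $x\in K$. As $T\to\infty$,
\[
 T^{p/2}\Pr\big(x+S(t)\in K\hbox{ for }1\le t\le T\big)
\]
converges to a finite positive limit. Conditioned on this event, $(x+S(T))/\sqrt T$ converges in distribution to the law with density proportional to $h(y)e^{-|y|^2/2}$.
\end{thm}

The criterion for positivity in \cite{DW19} is that the walk can travel from $x$ deep into the cone without leaving it. Here it can do so by repeating the step $\one$.

\begin{lemma}\label{lem.uniform}
If $\rho\ge1$, $\|y\|\le\rho$ and $T\ge0$, then
\[
 \Pr\big(y+S(t)\in K\hbox{ for }1\le t\le T\big)\;\le\;C\rho^p\,(T+\rho^2)^{-p/2}.
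\]
\end{lemma}

\begin{proof}
We may assume that $\rho$ is large. Let $T_1=\lceil\rho^2\rceil$. By Theorem \ref{thm.DW}, with probability at least $\kappa\rho^{-p}$ the walk from $\one$ stays in $K$ for $T_1$ steps and ends at a point $z$ with $m(z)\ge3\rho$. Then $m(z-y)\ge0$. By \eqref{eq.margin}, any steps that keep a walk from $y$ in $K$ also keep a walk from $z$ in $K$. So $\kappa\rho^{-p}$ times the probability in the lemma is at most the probability that the walk from $\one$ survives $T_1+T$ steps. The latter is at most $C(T_1+T)^{-p/2}$.
\end{proof}

Let $O(T)$ be the event that no time in $[t_0,T/2]$ is fatal. It depends only on the first $T$ steps. This event is weaker than survival in $K$, but we now show that its probability has the same order, and that it pushes the walk away from the boundary.

\begin{prop}\label{prop.ends}
For all $T\ge1$ and all powers of two $r\ge t_0$,
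\begin{align}
 \Pr(O(T))\;&\le\;CT^{-p/2},\label{eq.ends1}\\
 \Pr\big(O(16T)\hbox{ occurs and some }t\in[r,T]\hbox{ is not good}\big)\;&\le\;Cr^{-1/20}\,T^{-p/2}.\label{eq.ends2}
\end{align}
\end{prop}

\begin{proof}
Let $R$ and $L$ denote powers of two with $t_0\le R\le L/16$. Let $J_R$ be the event that some time in $[R,2R)$ is not good. We first show that
\begin{equation}\label{eq.onescale}
 \Pr(O(16R)\cap J_R)\;\le\;CR^{-0.1}\Pr(O(R))+C\exp(-\kappa R^{1/20}).
\end{equation}
By \eqref{eq.smooth}, we may discard the outcomes in which some time in $[R,4R]$ is not smooth. On the rest of the event there is a first time $\tau\in[R,2R)$ with $m(S(\tau))<\tau^{0.4}$, and $m(S(t))>-t^{0.4}$ throughout $[R,4R]$. Choose a linear form $\ell(x)=x_{ij}+x_{jl}-x_{il}$ that attains the margin at time $\tau$. During the next $2R$ steps, $\ell(S)$ never falls more than $2(4R)^{0.4}$ below its value at time $\tau$. Now $\ell(S)$ is a nondegenerate symmetric walk with bounded steps. By the reflection principle, this has conditional probability at most $CR^{0.4}/R^{1/2}$ given the first $\tau$ steps. Those steps determine $O(R)$, so \eqref{eq.onescale} follows.

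Let $E_R$ be the event that $O(L)$ occurs and $R$ is the largest power of two in $[t_0,L/16]$ for which $J_R$ occurs. On $E_R$, the event $O(16R)\cap J_R$ occurs and $S(t)\in K$ for $16R<t<L/8$. Apply Lemma \ref{lem.uniform} from time $16R$. Take $\rho=R^{1/2+1/(20p)}$ if $\|S(16R)\|$ is at most this number, and $\rho=16R$ otherwise. The second case has probability at most $C\exp(-\kappa R^{1/(10p)})$. In both cases, $\rho^2$ plus the number of remaining steps is at least $\kappa L$. Writing $Q_R=R^{p/2}\Pr(O(R))$, we obtain from \eqref{eq.onescale} that
\begin{equation}\label{eq.ER}
 L^{p/2}\Pr(E_R)\;\le\;C\big(Q_R\,R^{-1/20}+R^{-1}\big).
\end{equation}
If no $J_R$ occurs, then $S(t)\in K$ for $t_0\le t<L/8$, which has probability at most $CL^{-p/2}$ by Lemma \ref{lem.uniform}. Therefore
\[
 Q_L\;\le\;C+C\sum_{t_0\le R\le L/16}Q_R\,R^{-1/20}.
\]
The sum of $R^{-1/20}$ over powers of two is finite, so the discrete Gronwall inequality shows that $Q_L$ is bounded. This proves \eqref{eq.ends1}, since $O(T)$ decreases with $T$.

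For \eqref{eq.ends2}, take $8T<L\le16T$. The event in question is contained in the union of the $E_R$ with $R\ge r$, and we sum \eqref{eq.ER} over these $R$.
\end{proof}

\subsection{The asymptotic upper bound}\label{sec.upper}

Fix $\theta\in(0,1/32]$. From now on $n$ is large, and
\[
 N=\lfloor n/k\rfloor,\qquad T=\lfloor\theta N\rfloor,\qquad T'=2N-T-\lceil2N^{0.52}\rceil.
\]
The \emph{mass} $M(\mathcal A)$ of a set $\mathcal A$ of configurations of size $n$ is $4^{-(k-1)n}|\mathcal A|$. The words of a configuration have $2(k-1)n$ letters in all. So, for a given $\vec n$, mass is the probability that a free walk has $S_{ij}(n_i+n_j)=n_j-n_i$ for all $(i,j)$ and that the resulting words lie in $\mathcal A$.

\begin{defi}
A configuration is \emph{balanced} if $|n_i-N|\le N^{0.52}$ for all $i$. A balanced configuration is \emph{regular} if
\begin{enumerate}[(i)]
\item every time in $[T,2N-T]$ is smooth for both $S$ and $S^*$, and
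\item for any distinct $e,e'\in I$ there is $t\in[N/2,N]$ with $|S_e(t)-S_{e'}(t)|>N^{0.4}$.
\end{enumerate}
For a power of two $r\ge t_0$, let $\cG_r$ be the set of regular configurations in which every time in $[r,1.2N]$ is good for both $S$ and $S^*$.
\end{defi}

The configurations that are not regular have mass at most $C\exp(-N^{\kappa})$. Indeed, there are at most $(n+1)^k$ choices of $\vec n$. Hoeffding's inequality handles the unbalanced ones, and \eqref{eq.smooth} handles (i). For (ii), in each block of $\lceil N^{0.8}\rceil$ steps the difference $S_e-S_{e'}$ changes by more than $2N^{0.4}$ with probability at least $\kappa$, and disjoint blocks are independent.

For a balanced configuration, define
\[
 m_0=\min_{T\le t\le T'}m(S(t)),\qquad
 m_1=\min_{T\le t\le1.2N}\min\{m(S(t)),\,m(S^*(t))\}.
\]
If the configuration is regular, then
\begin{equation}\label{eq.m0m1}
 |m_0-m_1|\;\le\;4N^{1/3}.
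\end{equation}
To see this, match a time $t\in[T,1.2N]$ of $S^*$ with the time $t'=\min\{2N-t,T'\}$ of $S$. By \eqref{eq.dual} and smoothness at $t'$, the vector $S^*(t)^\top$ is within $(2N)^{1/3}$ of $S(t')+\Lambda$ in the maximum norm. By \eqref{eq.margin}, the two margins differ by at most $4N^{1/3}$. Every $t'\in(1.2N,T']$ arises in this way, and \eqref{eq.m0m1} follows.

The next two lemmas join the two ends of the words.

\begin{lemma}\label{lem.glue}
Let $T_1\le N/2$, and let $E$ and $E^*$ be events that depend on the first $T_1$ steps of a walk. The balanced configurations with $S\in E$ and $S^*\in E^*$ have mass at most $CN^{-(k-1)^2/2}\Pr(E)\Pr(E^*)$.
\end{lemma}

\begin{proof}
Let $B(L,z)$ be the probability that a simple random walk is at $z$ after $L$ steps, so that $B(L,z)\le CL^{-1/2}e^{-\kappa z^2/L}$. The first $T_1$ steps of $S$ and of $S^*$ use disjoint sets of letters. Fix them, with endpoints $x$ and $y$. By \eqref{eq.dual}, the remaining letters and the choice of $\vec n$ contribute the factor
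\begin{equation}\label{eq.middle}
 \sum_{\vec n\ \textup{balanced}}\ \prod_{(i,j)\in I}B\big(n_i+n_j-2T_1,\ n_j-n_i+y_{ji}-x_{ij}\big).
\end{equation}
Keeping the Gaussian factor only for the pairs $(1,j)$, we see that each term is at most
\begin{equation}\label{eq.dominate}
 CN^{-D/2}\exp\Big(-\frac{\kappa}{N}\sum_{j=2}^k(n_j-n_1+y_{j1}-x_{1j})^2\Big).
\end{equation}
The differences $n_j-n_1$ determine $\vec n$. Hence the sum is at most $CN^{-D/2+(k-1)/2}$, which equals $CN^{-(k-1)^2/2}$.
\end{proof}

Let $G_t(x,y)$ be the transition density of Brownian motion killed on leaving $K$, and put
\[
 H_t(x)\;=\;t^{-p-D/2}\,h(x)\,e^{-|x|^2/2t}.
\]
Differentiation shows that $\partial_tH=\frac12\Delta H$ in $K$. Since $H_t$ vanishes on $\partial K$ and decays rapidly,
\begin{equation}\label{eq.semigroup}
 \int H_s(x)\,G_t(x,y)\,dx\;=\;H_{s+t}(y).
\end{equation}
For $0<s<2$, let $\rho_s$ be the probability measure on $K$ with density proportional to
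\begin{equation}\label{eq.rho}
 H_s(z)\int_\Lambda H_{2-s}(z-\lambda)\,d\lambda.
\end{equation}
For $r\ge1$ and real $\zeta$, let $\cY_r(\zeta)$ be the set of balanced configurations such that $m_0>\zeta$ and $S(t),S^*(t)\in K$ for all $t\in[r,T]$.

The test function $F$ in the following lemma is included for use in Section \ref{sec.weak}. The enumeration needs only $F=1$.

\begin{lemma}\label{lem.bridge}
Fix $r\ge1$ and a function $u\ge0$ of the first $4r$ steps of a walk. The limit
\[
 v_r(u)\;=\;\lim_{T\to\infty}T^{p/2}\,\Ex\big[u(S);\ S(t)\in K\hbox{ for all }t\in[r,T]\big]
\]
exists, and $v_r(1)>0$. Let $\zeta_n=o(\sqrt N)$, let $t_n/N\to s\in(\theta,1]$, and let $F$ be bounded and continuous on $\R^I$. Then
\[
 \frac{N^{\alpha}}{4^{(k-1)n}}\sum_{\cY_r(\zeta_n)}u(S)\,u(S^*)\,F\Big(\frac{S(t_n)}{\sqrt N}\Big)\;\longrightarrow\;\beta\,v_r(u)^2\int F\,d\rho_s,
\]
where $\beta\in(0,\infty)$ depends only on $k$ and $\theta$.
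\end{lemma}

\begin{proof}
Apply Theorem \ref{thm.DW} at time $4r$ to each of the finitely many initial segments. This proves the assertions about $v_r$. It also shows that the finite measures
\begin{equation}\label{eq.endmeasure}
 T^{p/2}\,\Ex\big[u(S);\ S(t)\in K\hbox{ for all }t\in[r,T];\ S(T)/\sqrt N\in\cdot\,\big]
\end{equation}
converge weakly to $v_r(u)$ times the probability measure with density proportional to $H_\theta$.

Fix $x=S(T)$, $y=S^*(T)$ and $\vec n$. The remaining letters make the coordinates $S_{ij}$ independent simple random walk bridges, from $x_{ij}$ at time $T$ to $y_{ji}+n_j-n_i$ at time $n_i+n_j-T$. Since $T'\le n_i+n_j-T$, these bridges determine $m_0$. Let $\Psi_n(x,y)$ be the sum \eqref{eq.middle} with $T_1=T$, with each term multiplied by the expectation, for these bridges, of $F(S(t_n)/\sqrt N)$ times the indicator of $m_0>\zeta_n$. As in Lemma \ref{lem.glue}, $N^{(k-1)^2/2}\Psi_n$ is uniformly bounded.

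Suppose that $x/\sqrt N\to\xi\in K$, $y/\sqrt N\to\eta\in K$ and $(n_j-n_i)_{ij}/\sqrt N\to\lambda\in\Lambda$. All coordinates of $x$ and $y$ have the parity of $T$, so no factor in \eqref{eq.middle} vanishes because of parity. By the local limit theorem, $N^{D/2}$ times the product in \eqref{eq.middle} tends to $2^D$ times the free Brownian transition density from $\xi$ to $\eta^\top+\lambda$ in time $2-2\theta$.

The rescaled bridges converge to the corresponding Brownian bridge (see \cite{Lig} or \cite[Thm.\ 24.1]{Bil}). Its minimum margin is almost surely not $0$. Indeed, each linear form in the definition of $m$ gives a nondegenerate one-dimensional bridge with positive endpoints, and the minimum of such a bridge has no atom at $0$. So the indicator of $m_0>\zeta_n$ passes to the limit as the indicator that the bridge stays in $K$.

The sum over $\vec n$ is a Riemann sum over a translated lattice in $\Lambda$, with mesh of order $N^{-1/2}$, and it is dominated by \eqref{eq.dominate}. Thus $N^{(k-1)^2/2}\Psi_n(x,y)$ converges to a positive constant times
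\[
 \int_\Lambda\int_KG_{s-\theta}(\xi,z)\,F(z)\,G_{2-\theta-s}(z,\eta^\top+\lambda)\,dz\,d\lambda.
\]
The convergence holds along all such sequences $x$ and $y$, and the functions are uniformly bounded. We may therefore integrate against two copies of \eqref{eq.endmeasure} and pass to the limit. The kernel $G_t$ is symmetric and invariant under $\Lambda$, and $H_\theta(\eta)=H_\theta(\eta^\top)$. So \eqref{eq.semigroup} turns the integrals over $\xi$ and $\eta$ into $H_s(z)$ and $H_{2-s}(z-\lambda)$. This gives the stated limit. The constant $\beta$ does not depend on $s$, as the case $F=1$ shows.
\end{proof}

Let $\cO$ be the set of regular configurations in which $m_0>-N^{0.45}$ and both $S$ and $S^*$ satisfy $O(16T)$. Call the restriction of $\prec$ to indices at most $2r$ the \emph{initial part} of a configuration. By \eqref{eq.rel}, it depends only on the first $4r$ steps of $S$. Let $\cZ_r$ be the set of configurations in $\cY_r(0)$ such that both the configuration and its dual have transitive initial parts.

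\begin{prop}\label{prop.upper}
Let $r\ge t_0$ be a power of two. For large $n$, every regular member of $\cC_n$, of $\cZ_r$ or of $\cY_1(0)$ belongs to $\cO$. Moreover $M(\cO)\le CN^{-\alpha}$, and
\[
 \limsup_{n\to\infty}N^\alpha M(\cO\setminus\cG_r)\;\le\;Cr^{-1/20}.
\]
In particular, $|\cC_n|\le C\,4^{(k-1)n}N^{-\alpha}$.
\end{prop}

\begin{proof}
By Lemma \ref{lem.local}(b), a regular member of $\cC_n$ has no fatal time in $[t_0,1.2N]$ for $S$ or $S^*$. Hence $m_1>-(1.2N)^{0.4}$, and \eqref{eq.m0m1} shows that it lies in $\cO$.

For a regular member of $\cZ_r$ or $\cY_1(0)$, \eqref{eq.m0m1} gives $m_1>-4N^{1/3}$, so no time in $[T,8T]$ is fatal. Earlier times are not fatal because the walks are in $K$. The exception is the range $[t_0,r)$ for $\cZ_r$, where we use Lemma \ref{lem.local}(b) and the transitivity of the initial parts.

The bound on $M(\cO)$ follows from \eqref{eq.ends1} and Lemma \ref{lem.glue} with $T_1=16T$.

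Now consider a member of $\cO\setminus\cG_r$. Suppose first that some time in $[r,T]$ is not good for $S$ or for $S^*$. Such configurations have mass at most $Cr^{-1/20}N^{-\alpha}$, by Proposition \ref{prop.ends} and Lemma \ref{lem.glue}. Otherwise some time in $(T,1.2N]$ is not good. That time is smooth, so $m_1<(1.2N)^{0.4}$ and $m_0\le N^{0.45}$. The configuration then lies in $\cY_r(-N^{0.45})\setminus\cY_r(N^{0.45})$. This set has mass $o(N^{-\alpha})$, because the limit in Lemma \ref{lem.bridge} does not depend on $\zeta_n$.
\end{proof}

\subsection{The asymptotic lower bound}

We next describe the members of $\cG_r$, where $r\ge t_0$ is a fixed power of two and $n$ is large. The \emph{bottom} of a configuration consists of the elements of index less than $r$, and the \emph{top} consists of those of dual index less than $r$. The remaining elements form the \emph{core}.

Lemma \ref{lem.local}(a) at time $2a_0$, together with monotonicity, gives the following for each integer $a_0\in[r/2,0.6N]$ and all $i,j\in[k]$:
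\begin{equation}\label{eq.far}
 a\le a_0\ \hbox{ and }\ b\ge1.01a_0\quad\Longrightarrow\quad(i,a)\prec(j,b)\ \hbox{ and }\ (j,b)\not\prec(i,a).
\end{equation}

\begin{lemma}\label{lem.violation}
In a member of $\cG_r$, each violation lies entirely in the bottom or entirely in the top. Consequently $\cC_n\cap\cG_r=\cZ_r\cap\cG_r$.
\end{lemma}

\begin{proof}
Let $(i,a)$, $(j,b)$, $(l,c)$ be a violation. Lemma \ref{lem.local}(c) excludes $r/2\le a\le0.6N$. Suppose that $a<r/2$. Since $(i,a)\not\prec(l,c)$, \eqref{eq.far} gives $c<0.505r$. Since $(j,b)\prec(l,c)$, it then gives $b<r$. So the violation lies in the bottom.

By duality, either the violation lies in the top or the dual index of $(l,c)$ exceeds $0.6N$. The only case left is $a>0.6N$ and $c<0.41N$. Here \eqref{eq.far} contradicts $(j,b)\prec(l,c)$ if $b\ge N/2$, and it contradicts $(i,a)\prec(j,b)$ if $b<N/2$.

Thus a member of $\cG_r$ is transitive if and only if both initial parts are. Finally $\cG_r\subset\cY_r(0)$, because $m_1\ge T^{0.4}$ implies $m_0>0$ by \eqref{eq.m0m1}.
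\end{proof}

When the initial part is transitive, let $\chi_r(S)$ be the number of its colourings that are standard on the indices in $[r,2r]$. Let $\gamma_r(S)$ be the number of its automorphisms that fix each element with index in $[r,2r]$. Then $1\le\gamma_r\le\chi_r\le k^{kr}$, the middle inequality holding as in Proposition \ref{prop.dilworth}. The next lemma is our counterpart of the $k!$-to-one lemma of \cite{MT}.

\begin{lemma}\label{lem.rigid}
Let $P\in\cC_n\cap\cG_r$. After a permutation of the colours, every colouring of $P$ is standard on the core. Furthermore,
\[
 \chi(P)=k!\,\chi_r(S)\,\chi_r(S^*)\qquad\hbox{and}\qquad|\Aut(P)|=\gamma_r(S)\,\gamma_r(S^*).
\]
\end{lemma}

\begin{proof}
Fix a colouring, and apply Lemma \ref{lem.local}(d) at time $2a$, where $r/2\le a\le0.6N$. An antichain of size $k$ receives all $k$ colours. Varying one of its elements while keeping the others fixed, we see that the colouring is constant on the window $[y_j-4,y_j+4]$ of chain $j$. Different chains receive different colours.

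When $a$ increases by $1$, each $y_j$ changes by at most $3$, so consecutive windows overlap. Hence the colouring is constant on the indices $[r,0.59N]$ of each chain. The same holds for dual indices, and the two ranges overlap. This proves the first assertion.

By \eqref{eq.far}, each element of the bottom lies below every element of index at least $2r$, and dually for the top. So the standard colouring of the core extends to the bottom and to the top independently, in $\chi_r(S)$ and $\chi_r(S^*)$ ways. This gives the formula for $\chi(P)$.

Let $g\in\Aut(P)$. Composing $g$ with the standard colouring gives a colouring. So there is a permutation $\sigma$ of $[k]$ such that $g$ maps the core of chain $j$ into chain $\sigma(j)$, and it does so increasingly. Hence $g$ lowers the index or the dual index of a core element by less than $r$. In particular, an element whose index and dual index are both at least $2r$ is mapped into the core. Applying the same observation to $g^{-1}$, we see that $g$ changes the index of such an element by at most $r$.

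Take $t\in[N/2,N]$ and $(i,j)\in I$, and use the notation of Lemma \ref{lem.local}. With $b=a+x_{ij}+\lfloor\delta\rfloor+1$, we have $(i,a)\prec(j,b)$. The images of these elements under $g$ are also related, so Lemma \ref{lem.local}(a) gives
\[
 x_{\sigma(i)\sigma(j)}\;\le\;x_{ij}+2\delta+2r+1.
\]
Going around the orbit of $(i,j)$ under $\sigma$, we find that $|x_{\sigma(i)\sigma(j)}-x_{ij}|\le CN^{1/3}$. This holds for every $t\in[N/2,N]$, so condition (ii) of regularity forces $\sigma$ to be the identity.

Each core element is now equal or comparable to its image. An automorphism of a finite poset cannot move an element to a comparable one, so $g$ fixes the core pointwise. It therefore preserves the bottom and the top. By \eqref{eq.far}, its actions on these two sets can be chosen independently, in $\gamma_r(S)$ and $\gamma_r(S^*)$ ways.
\end{proof}

The violations that remain near the ends can be removed by moving the chains a bounded distance further apart.

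\begin{prop}\label{prop.lower}
We have $\liminf_{n\to\infty}N^\alpha M(\cC_n)>0$.
\end{prop}

\begin{proof}
By Lemma \ref{lem.bridge}, $N^\alpha M(\cY_1(0))$ has a positive limit. By Proposition \ref{prop.upper}, we can fix $r$ so large that $\liminf N^\alpha M(\cG_r)>0$. It now suffices to inject the members of $\cG_r$ of size $n$ into $\cC_{n+kr}$.

Replace each $n_i$ by $n_i+r$, and replace each word $w_{ij}$ by $j^r\,w_{ij}\,i^r$. This map is injective. For $i\ne j$, the new relation $\prec'$ is given by
\[
 (i,a)\prec'(j,b)\quad\Longleftrightarrow\quad a\le n_i,\quad b>r,\quad\hbox{and}\quad(i,a)\prec(j,b-r).
\]
Suppose that $(i,a)\prec'(j,b)\prec'(l,c)$ with $i\ne j$ and $j\ne l$. Then $r<b\le n_j$. By monotonicity,
\[
 (i,a)\prec(j,b')\prec(l,c-r)\qquad\hbox{for both $b'=b$ and $b'=b-r$.}
\]
If $(i,a)\not\prec(l,c-r)$, then both triples are violations. The element $(j,b)$ is not in the bottom, and $(j,b-r)$ is not in the top. Lemma \ref{lem.violation} would then put $(i,a)$ in both the top and the bottom, which is impossible. Hence $(i,a)\prec(l,c-r)$. This implies $(i,a)\prec'(l,c)$, whether or not $l=i$, so $\prec'$ is transitive.
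\end{proof}

We can now combine the estimates. Let $\omega(P)$ be either of the weights $1/\chi(P)$ and $|\Aut(P)|/\chi(P)$. Correspondingly, let $u_r$ be $1/\chi_r$ or $\gamma_r/\chi_r$ when the initial part is transitive, and $0$ when it is not.

\begin{prop}\label{prop.limit}
The limit $c_\omega=\lim_{r\to\infty}\beta\,v_r(u_r)^2/k!$, taken along powers of two, exists and lies in $(0,\infty)$. For $t_n$, $s$ and $F$ as in Lemma \ref{lem.bridge},
\begin{equation}\label{eq.limit}
 \frac{N^\alpha}{4^{(k-1)n}}\sum_{\substack{P\in\cC_n\\ \textup{balanced}}}\omega(P)\,F\Big(\frac{S(t_n)}{\sqrt N}\Big)\;\longrightarrow\;c_\omega\int F\,d\rho_s.
\end{equation}
\end{prop}

\begin{proof}
By Lemmas \ref{lem.violation} and \ref{lem.rigid}, the sets $\cC_n$ and $\cZ_r$ agree within $\cG_r$, and there $\omega(P)=u_r(S)u_r(S^*)/k!$. Both weights are at most $1$ everywhere. By Proposition \ref{prop.upper}, the parts of $\cC_n$ and $\cZ_r$ outside $\cG_r$ have mass at most $(Cr^{-1/20}+o(1))N^{-\alpha}$. So Lemma \ref{lem.bridge} shows that every limit point of the left side of \eqref{eq.limit} is within $Cr^{-1/20}\sup|F|$ of
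\[
 \frac{\beta\,v_r(u_r)^2}{k!}\int F\,d\rho_s.
\]
Take $F=1$ and let $r\to\infty$. This shows that the left side has a single finite limit point, and that it equals $c_\omega$. The case of general $F$ follows from the same estimate.

By Propositions \ref{prop.upper} and \ref{prop.lower}, there is an $r$ with $\liminf N^\alpha M(\cC_n\cap\cG_r)>0$. On this set we have $\omega\ge1/(k!\,k^{2kr})$. Hence $c_\omega>0$.
\end{proof}

Theorem \ref{thm.count} follows from Propositions \ref{prop.dilworth} and \ref{prop.limit} with $F=1$, since the unbalanced configurations have negligible mass. The constants $A_k$ and $B_k$ are the two values of $k^{\alpha}c_\omega$. In particular, $c_\omega$ does not depend on $\theta$.

\section{Weak convergence}\label{sec.weak}

In this section we describe a typical order of width $k$.

\subsection{Overview and statement of the result}

Let $P_n$ be chosen uniformly from the labelled posets of size $n$ and width at most $k$, or uniformly from the unlabelled ones. The results are the same in both cases. By the proof of Proposition \ref{prop.dilworth}, we may generate $P_n$ by choosing a member of $\cC_n$ with probability proportional to the appropriate weight $\omega$.

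Theorem \ref{thm.count} and Proposition \ref{prop.upper} show that, for large $n$, this member lies in $\cG_r$ with probability at least $1-Cr^{-1/20}$. So Lemma \ref{lem.rigid} has the following consequence.

\begin{cor}
For each $\epsilon>0$ there is an $r$ such that the following holds with probability at least $1-\epsilon$ for all large $n$. Outside one set of at most $2kr$ elements, all partitions of $P_n$ into $k$ chains coincide.
\end{cor}

For an element $v$ of a poset, let $\iota(v)$ be the number of elements incomparable with $v$. Let $X$ be a random point of $K$ with density proportional to $h(x)^2e^{-|x|^2/2}$.

\begin{thm}\label{thm.window}
Let $v_n$ be a uniformly random element of $P_n$. Then $\iota(v_n)/\sqrt n$ converges in distribution to
\[
 \sqrt{\frac{2U(1-U)}{k}}\;\sum_{j=2}^k\,(X_{1j}+X_{j1}),
\]
where $U$ is uniform on $[0,1]$ and independent of $X$.
\end{thm}

\begin{rem}
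For $k=2$ we have $h(x)=x_{12}+x_{21}$, up to a constant. The limit is then $\sqrt2$ times the height of a standard Brownian excursion at a uniform time, which is a Rayleigh law, as found in \cite{BCMS}.
\end{rem}

The proof has three steps. We express $\iota$ in terms of the walk, find the law of that expression under $\rho_s$, and average over the position of the element.

\subsection{Proof of the limit law}

\begin{proof}[Proof of Theorem \ref{thm.window}]
\underline{Step 1}. Fix $i\in[k]$ and $s\in(0,1)$, and choose $\theta<s$. Let $a=\lfloor sN/2\rfloor$ and $x=S(2a)$. In a regular chain structure, Lemma \ref{lem.local}(a) shows that for $j\ne i$, chain $j$ has $a+x_{ij}+O(N^{1/3})$ elements that are not above $(i,a)$. Of these, $a-x_{ji}+O(N^{1/3})$ are below $(i,a)$. Therefore
\[
 \iota(i,a)\;=\;\Phi_i(x)+O(N^{1/3}),\qquad\hbox{where }\ \Phi_i(x)=\sum_{j\ne i}(x_{ij}+x_{ji}).
\]
By Proposition \ref{prop.limit}, $\iota(i,a)/\sqrt N$ converges in distribution to $\Phi_i(Z)$, where $Z$ has law $\rho_s$.

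\underline{Step 2}. Write $z^\perp$ for the projection of $z$ onto $\Lambda^\perp$. Both $h$ and $\Phi_i$ depend only on $z^\perp$. By \eqref{eq.rho}, the density of $Z^\perp$ is proportional to
\[
 h(z^\perp)^2\exp\Big(-\frac{|z^\perp|^2}{2s}-\frac{|z^\perp|^2}{2(2-s)}\Big).
\]
Since $h$ is homogeneous, $Z^\perp$ has the law of $\sqrt{s(2-s)/2}\;X^\perp$. By symmetry, $\Phi_i(X)$ has the law of $\Phi_1(X)$.

\underline{Step 3}. Let $f$ be bounded and continuous on $\R$. In a balanced structure, all but $O(N^{0.52})$ elements have exactly one of their index and dual index at most $N/2$. Duality preserves both $\omega$ and $\iota$. Hence the mean of $f(\iota(v_n)/\sqrt N)$ equals
\[
 \frac2n\sum_{i=1}^k\ \sum_{a\le N/2}\Ex\big[f(\iota(i,a)/\sqrt N);\ P_n\hbox{ is balanced}\big]\;+\;o(1).
\]
By Steps 1 and 2 and bounded convergence, this tends to
\[
 \int_0^1\Ex\, f\Big(\sqrt{s(2-s)/2}\;\Phi_1(X)\Big)\,ds.
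\]
Substitute $s=2U$, use the symmetry of $U(1-U)$ about $1/2$, and recall that $N\sim n/k$. This proves the theorem.
\end{proof}

\section{The exponent for large width}\label{sec.exponent}

We now let $k$ vary. For $a>0$, let $e(a)$ be the least Dirichlet eigenvalue of $-d^2/dx^2+x^2/4$ on the interval $(a,2a)$, and put
\[
 e_*\;=\;\inf_{a>0}e(a).
\]

\begin{thm}\label{thm.exponent}
For every $k\ge2$ we have $\alpha_k\le e_*k(k-1)-(k-1)/2$. Moreover,
\[
 \lim_{k\to\infty}\frac{\alpha_k}{k^2}\;=\;e_*.
\]
\end{thm}

\begin{rem}
The potential is at least $a^2/4$ on $(a,2a)$, so $e(a)\ge\pi^2/a^2+a^2/4\ge\pi$. The test function $\sin(\pi(x-a)/a)$ gives $e(a)\le\pi^2/a^2+a^2\big(\frac7{12}-\frac1{8\pi^2}\big)$. Thus
\[
 \pi\;\le\;e_*\;\le\;2\sqrt{7\pi^2/12-1/8}\;<\;4.75.
\]
A second-order perturbation calculation, which we do not use, suggests that $e_*\approx4.70$.
\end{rem}

For a function $f$ on a Euclidean space, write $\cE(f)=\int\big(|\nabla f|^2+|x|^2f^2/4\big)\,dx$. Let $\psi$ be $h(x)e^{-|x|^2/4}$, normalized in $L^2$. Then $\psi^2$ is the density of the point $X$ from Section \ref{sec.weak}. Since $h$ is harmonic and homogeneous of degree $p$,
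\[
 \big(-\Delta+|x|^2/4\big)\psi\;=\;(p+D/2)\,\psi\qquad\hbox{in }K.
\]
Being positive, $\psi$ is the Dirichlet ground state of this operator. Therefore
\begin{equation}\label{eq.ground}
 \alpha_k+\frac{k-1}2\;=\;p+\frac D2\;=\;\cE(\psi)\;=\;\min\Big\{\cE(f):f\in H^1_0(K),\ \int f^2=1\Big\}.
\end{equation}

By symmetry, all coordinates of $X$ have the same law, which we call $\nu_k$. The next lemma shows that in the limit, the triangle inequality holds even for independent samples from this law.

\begin{lemma}\label{lem.support}
Suppose that $\nu_k$ converges weakly to a probability measure $\nu$ along a subsequence. If $z_1$, $z_2$ and $z_3$ lie in the support of $\nu$, then $z_3\le z_1+z_2$.
\end{lemma}

\begin{proof}
The density of $X$ is a log-concave function times $e^{-|x|^2/2}$. For such a measure, every $L$-Lipschitz function $F$ satisfies
\begin{equation}\label{eq.conc}
 \Pr\big(|F(X)-\Ex F(X)|\ge t\big)\;\le\;2e^{-t^2/2L^2}.
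\end{equation}
This follows from the logarithmic Sobolev inequality in \cite{BoL} by Herbst's argument.

Suppose that $z_3>z_1+z_2$. For $q=1,2,3$, choose a $1$-Lipschitz function $f_q:\R\to[0,1]$ with $f_q(z_q)>0$. Make the supports so small that $f_1(y_1)f_2(y_2)f_3(y_3)\ne0$ implies $y_3>y_1+y_2$. The numbers $\mu_q=\int f_q\,d\nu_k$ have positive limits along the subsequence.

Define $k\times k$ matrices by $A^q_{ij}=f_q(X_{ij})$ for $i\ne j$, and $A^q_{ii}=\mu_q$. Since $X\in K$, we have $A^1_{ij}A^2_{jl}A^3_{il}=0$ whenever $i$, $j$ and $l$ are distinct. Hence
\begin{equation}\label{eq.triangles}
 \sum_{i,j,l}A^1_{ij}A^2_{jl}A^3_{il}\;\le\;3k^2.
\end{equation}

Fix $\epsilon>0$. For $\xi,\eta\in\{0,1\}^k$, the sum $\sum_{i,j}\xi_i\eta_j(A^q_{ij}-\mu_q)$ has mean $0$ and is a $k$-Lipschitz function of $X$. By \eqref{eq.conc}, the probability that any of these $3\cdot4^k$ sums exceeds $\epsilon k^2$ in absolute value is at most $6\cdot4^ke^{-\epsilon^2k^2/2}$. For large $k$ we can therefore fix an outcome in which none does. By bilinearity, the same bound then holds for all $\xi,\eta\in[0,1]^k$.

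We finish with the usual triangle-counting argument from graph regularity. In \eqref{eq.triangles}, replace the factors $A^q$ by the constants $\mu_q$, one at a time. For each fixed value of the index that does not occur in the factor being replaced, the change is one of the bilinear sums just considered. So each replacement changes the total by at most $\epsilon k^3$. It follows that $\mu_1\mu_2\mu_3\le3\epsilon+3/k$, which is a contradiction when $\epsilon$ is small and $k$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.exponent}]
The cube $(a,2a)^I$ is contained in $K$. Using the product of its one-dimensional ground states in \eqref{eq.ground}, we get $\cE(\psi)\le D\,e(a)$. Taking the infimum over $a$ proves the first assertion.

For the lower bound, write the density of $\nu_k$ as $g_k^2$ with $g_k\ge0$. Thus $g_k(y)$ is the $L^2$ norm of $\psi$ on the hyperplane $x_{12}=y$. The Cauchy--Schwarz inequality shows that $g_k\in H^1(\R)$ and $\int(g_k')^2\le\int(\partial\psi/\partial x_{12})^2$. Summing over the $D$ coordinates and using symmetry, we obtain
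\[
 \cE(g_k)\;\le\;\cE(\psi)/D\;\le\;e_*.
\]
Take a subsequence along which $\cE(\psi)/D$ tends to its lower limit. A bound on $\cE$ gives precompactness in $L^2(\R)$. So along a further subsequence, $g_k$ converges to a function $g$, strongly in $L^2$ and weakly in $H^1$. We have $\int g^2=1$ and $\cE(g)\le\liminf\cE(\psi)/D$.

Lemma \ref{lem.support} applies to the measure $\nu$ with density $g^2$. Taking $z_1=z_2=z_3$ shows that its support lies in $[0,\infty)$. If $a$ is the least point of the support, then taking $z_1=z_2=a$ shows that the support lies in $[a,2a]$. Since $\nu$ has a density, $a>0$. Thus $g\in H^1_0(a,2a)$, and $\cE(g)\ge e(a)\ge e_*$. We conclude that $\cE(\psi)/D\to e_*$, and the theorem follows from \eqref{eq.ground}.
\end{proof}

\end{document}
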